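\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatedmain}{Theorem~\ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\MA}{\textup{MA}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\NAND}{\textup{NAND}}
\newcommand{\SetCSP}{\textup{\textsf{SetCSP}}}
\newcommand{\ACAC}{\textup{\textsf{ACAC}}}
\newcommand{\setunsat}{\textup{\textsf{set-unsat}}}
\newcommand{\snap}[1]{\langle #1\rangle}

\title{A short proof that two combinatorial problems are MA-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

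\begin{document}
\maketitle

\begin{abstract}
Aharonov and Grilo (ITCS 2021) proved that two combinatorial problems are complete for promise \MA{}: the set-constraint satisfaction problem (\SetCSP) and the approximately-clean approximate-connected-component problem (\ACAC). Their hardness proof encodes a reversible circuit, and uses a nested case analysis of its histories together with the expansion of the hypercube. Their containment proof relies on the Jerrum--Sinclair mixing theorem.

This note proves the same theorem with two short counting arguments and none of these ingredients. For hardness, we encode an ordinary circuit and push a set of strings through one fixed sequence of local bijections, which erases the computation, changes the coins and computes again. For containment, we observe that the level sets of the expected hitting time of the marked vertices grow geometrically.
\end{abstract}

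\section{Introduction}

The class \MA{} is obtained from \NP{} by letting the verifier toss coins after it receives the witness~\cite{Bab85}. Its first natural complete problem came from physics. Bravyi, Bessen and Terhal~\cite{BBT06,BT09}, building on~\cite{BDOT08} and on Kitaev's clock construction~\cite{KSV02}, showed that deciding whether a stoquastic Hamiltonian is frustration-free is \MA-complete. Aharonov and Grilo~\cite{AG19,AG21} extracted from this result two problems that make no reference to quantum mechanics.

In \ACAC{} we are given an exponentially large graph with some marked vertices, described by circuits. We must decide whether some connected component is free of marks, or every set of vertices has many marks or many outgoing edges. In \SetCSP{} we are given local constraints that a \emph{set} of strings should obey: certain patterns are forbidden, and the set must be closed under certain substitutions. We must decide whether some non-empty set obeys them all, or every such set is far from doing so. In both problems a subscript $\eps$ specifies the gap between the two cases.

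Our goal is a proof of the main theorem of~\cite{AG21} that is as elementary as these definitions.

\begin{theorem}\label{thm:main}
Let $p(x)=1/(4x^2)$ and let $k\ge 6$ be a constant. For every inverse polynomial $p'\le p$, the problems $k$-$\SetCSP_{p'(N)}$ and $\ACAC_{p'(N)}$ are \MA-complete, where $N$ is the size of the instance.
\end{theorem}

This contains Theorem 1.1 of~\cite{AG21}, which has $p(x)=\Theta(1/x^3)$.\footnote{The better exponent is only a by-product. Repeating all constraints equally often increases $N$ and leaves the gap unchanged.} As there, the proof has three steps: \ACAC{} is in \MA{}, \SetCSP{} is \MA-hard, and \SetCSP{} reduces to \ACAC{}. The last step is a few lines long and we take it over from~\cite{AG21}. The simplification is in the other two.

For hardness, \cite{AG21} makes the verifier reversible and splits a candidate set into histories. It then treats separately invalid clocks, invalid auxiliary bits, histories with a missing start, witnesses with many coin strings, and witnesses with few coin strings. The last case needs the expansion of the hypercube. We keep the unary clock, but give each gate of an ordinary circuit its own bit, so that the validity of a string can be checked locally. Soundness then follows from one averaging step and the injectivity of a few explicit maps. The argument is the same for large and small sets.

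For containment, \cite{AG21} contracts the marked vertices to a point, estimates the conductance and the stationary distribution of the resulting weighted graph, and applies the mixing theorem of~\cite{JS89}. A different route, through distribution testing, is proposed by Liu~\cite{Liu20}. We keep the random-walk verifier of~\cite{BBT06,AG21}, and bound its expected hitting time directly from the equation that defines it.

The ideas behind both arguments have a history. Writing each gate on a fresh bit and erasing in reverse order is due to Bennett~\cite{Ben73}, and checking gates one by one is the Cook--Levin reduction. Our soundness proof is a canonical-path argument~\cite{JS89}, in the form that Babai and Szegedy~\cite{BS92} use for groups: if a word moves many points out of a set, then so does one of its letters. Growing the level sets of a potential is a known way to bound effective resistances and exit times~\cite{BK05,KM09,DR09,AALO18}, and Lemma~\ref{lem:hit} adapts it. What we contribute is the use of these ideas to remove the technical parts of the completeness proof. No result from these papers is assumed.

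\subsection{Conclusions and open questions}

A small change to our reduction makes every bit appear in at most seven constraints (Remark~\ref{rem:degree}). Hardness with bounded occurrences is stated in~\cite[Lemma 1.2]{AG21} with the proof omitted, as a consequence of a two-dimensional construction; see~\cite{REG24} for such constructions for stoquastic Hamiltonians. This is the relevant regime for derandomization, because the corresponding Hamiltonian problem is in \NP{} when the gap is constant~\cite{AG19}, or even $\Omega(1/\log\log n)$~\cite{CRS26}. We make no progress on the question of~\cite{AG21} of whether the gap can be amplified that far, but the instances built here may be a convenient starting point.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:acac} defines \ACAC{} and places it in \MA{}. Section~\ref{sec:setcsp} defines \SetCSP{} and proves it \MA-hard. Section~\ref{sec:red} connects the two problems and concludes the proof.

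\section{Preliminaries}\label{sec:prelim}

We write $\oplus$ for bitwise addition modulo $2$, and $e_i$ for the string whose only $1$ is in position $i$. A function with values in $(0,1)$ is an \emph{inverse polynomial} if its reciprocal is bounded by a polynomial. The size $N$ of an instance is the length of its description, with the number of bits $n$ written in unary.

\subsection{Complexity classes}

We use the definition of \MA{} adopted in~\cite{AG21}. A promise problem is in \MA{} if it has a polynomial-time randomized verifier, taking a witness of polynomial length, with two properties. On a yes-instance, some witness is accepted with probability $1$. On a no-instance, every witness is accepted with probability at most $1/3$. Allowing error $1/3$ on yes-instances gives the same class~\cite{ZF87}. Reductions are deterministic, polynomial-time and many-one.

\subsection{Circuits}\label{sec:circuits}

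Given an instance of a problem in \MA{}, the standard simulation of algorithms by circuits produces, in polynomial time, a circuit $V(y,r)$ of \NAND{} gates that runs the verifier on that instance with witness $y\in\bits^\ell$ and coins $r\in\bits^q$. We number the gates $1,\dots,T$, so that each gate reads only inputs and earlier gates, and gate $T$ is the output. Thus:
\begin{itemize}
\item for a yes-instance, there is a $y$ such that $V(y,r)=1$ for all $r$;
\item for a no-instance, $\Pr_r[V(y,r)=0]\ge 2/3$ for every $y$.
\end{itemize}

\section{Approximately-clean approximate-connected-component problem}\label{sec:acac}

Let $G$ be a simple undirected graph on $\bits^n$, with a set $M$ of \emph{marked} vertices. For a set of vertices $S$, let $\partial S$ be the set of edges with exactly one end in $S$. We call $(G,M)$ \emph{$\eps$-far} if every non-empty $S$ satisfies
\[
|\partial S|\ge\eps|S|\qquad\text{or}\qquad |S\cap M|\ge\eps|S|.
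\]

\begin{definition}[$\ACAC_\eps$ \cite{AG21}]
The input is a circuit that maps each vertex of $G$ to the list of its neighbors, and a circuit that decides membership in $M$.

\noindent\textbf{Yes.} Some connected component of $G$ is disjoint from $M$.

\noindent\textbf{No.} $(G,M)$ is $\eps$-far.
\end{definition}

All degrees are at most $N$, since the first circuit outputs the whole list.

\subsection{Inclusion in MA}

Let $D\ge1$ be an upper bound on the degrees. We use the random walk that moves to each neighbor of the current vertex with probability $1/D$, and stays in place with the remaining probability.

\begin{lemma}[Marked vertices are hit quickly]\label{lem:hit}
Suppose that $(G,M)$ is $\eps$-far, and let $\Delta\ge 2D/\eps$ be an integer. From any vertex, the expected number of steps until the walk reaches $M$ is at most $n\Delta^2$.
\end{lemma}

\begin{proof}
Let $h(u)$ be this expectation for the walk started at $u$. It is finite, because a connected component has empty boundary and so must meet $M$. We have $h=0$ on $M$. For $u\notin M$, conditioning on the first step gives $h(u)=1+h(u)+\frac1D\sum_{v\sim u}(h(v)-h(u))$, that is,
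\begin{equation}\label{eq:step}
\sum_{v\sim u}\bigl(h(u)-h(v)\bigr)=D .
\end{equation}
For $j\ge0$ let $S_j=\{u: h(u)>j\Delta\}$, which is disjoint from $M$. Fix $j\ge1$ and sum \eqref{eq:step} over $u\in S_j$. The edges inside $S_j$ cancel, leaving
\[
\sum_{u\in S_j,\ v\notin S_j,\ u\sim v}\bigl(h(u)-h(v)\bigr)=D|S_j| .
\]
Every term is positive, and a term with $v\notin S_{j-1}$ exceeds $\Delta$. So at most $D|S_j|/\Delta$ edges of $\partial S_j$ end outside $S_{j-1}$. The others end in $S_{j-1}\setminus S_j$, where each vertex receives at most $D$ of them. Since $(G,M)$ is $\eps$-far and $S_j$ has no marked vertex,
\[
\frac{2D}{\Delta}|S_j|\;\le\;\eps|S_j|\;\le\;|\partial S_j|\;\le\;\frac{D}{\Delta}|S_j|+D\bigl(|S_{j-1}|-|S_j|\bigr).
\]
Hence $|S_{j-1}|\ge(1+1/\Delta)|S_j|$. Using $M\neq\emptyset$ and $(1+1/\Delta)^\Delta\ge2$, we get $2^n>|S_0|\ge 2^n|S_{n\Delta}|$. So $S_{n\Delta}$ is empty, which means that $h\le n\Delta^2$ everywhere.
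\end{proof}

\begin{corollary}\label{cor:contain}
For every inverse polynomial $\eps$, $\ACAC_\eps$ is in \MA.
\end{corollary}

\begin{proof}
Let $K$ be a polynomially bounded integer with $K\ge1/\eps$, let $D$ be the least power of two that is at least $N$, and put $\Delta=2DK$. The witness is a vertex. The verifier walks from it for $3n\Delta^2$ steps, using $\log_2D$ coins per step, and accepts if it never sees a marked vertex. On a yes-instance, a witness in a component without marks is always accepted. On a no-instance, Lemma~\ref{lem:hit} and Markov's inequality bound the acceptance probability of every witness by $1/3$.
\end{proof}

\section{Set-Constraint Satisfaction Problem}\label{sec:setcsp}

\subsection{Definition of the problem}

A \emph{$k$-local set-constraint} $C$ on $\bits^n$ consists of a set $J$ of at most $k$ positions and a family of disjoint subsets of $\bits^J$, which we call its \emph{classes}. A string is \emph{$C$-bad} if its restriction to $J$ lies in no class. Two distinct strings are \emph{$C$-neighbors} if they agree outside $J$ and their restrictions to $J$ lie in the same class.

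For a non-empty $S\subseteq\bits^n$, let $B_C$ be the set of $C$-bad strings in $S$. Let $L_C$ be the set of \emph{$C$-longing} strings, those in $S$ that have a $C$-neighbor outside $S$. The \emph{frustration} of $S$ with respect to $\calC=(C_1,\dots,C_m)$ is
\[
\setunsat(\calC,S)=\frac1m\sum_{i=1}^m\frac{|B_{C_i}|+|L_{C_i}|}{|S|}.
\]

\begin{definition}[$k$-$\SetCSP_\eps$ \cite{AG21}]
The input is a sequence $\calC$ of $k$-local set-constraints on $\bits^n$.

\noindent\textbf{Yes.} $\setunsat(\calC,S)=0$ for some non-empty $S$.

\noindent\textbf{No.} $\setunsat(\calC,S)\ge\eps$ for every non-empty $S$.
\end{definition}

Two special kinds of set-constraints will suffice for hardness.
\begin{itemize}
\item A \emph{test} is a predicate on $\bits^J$. Its classes are the singletons that satisfy it. The bad strings are those that fail the test, and no string is longing.
\item A \emph{move} is an involution $\pi$ of $\bits^J$, which acts on $\bits^n$ by leaving the other bits alone. Its classes are the orbits $\{a,\pi(a)\}$. No string is bad, and $x\in S$ is longing exactly when $\pi(x)\notin S$.
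\end{itemize}

\subsection{MA-hardness of \textsf{SetCSP}}

\begin{lemma}\label{lem:hard}
Every problem in \MA{} reduces to $6$-\SetCSP{} as follows. Yes-instances go to yes-instances, and no-instances go to instances in which every non-empty set has frustration at least $1/(2m^2)$, where $m$ is the number of constraints.
\end{lemma}

\subsubsection{Intuition}

A string will hold a witness, a choice of coins, and the values of the first $t$ gates of $V$, for some $t$. Tests check these values and forbid a completed run that rejects. Moves compute the next gate, erase the last one, or flip a coin when everything has been erased. By erasing, flipping and computing again, we can get from any partial run to the complete run on any other coins. For a no-instance, most of these routes end at a forbidden string. Since moves are bijections, many strings can travel together without colliding, and each of them must eventually leave the set or fail a test.

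\subsubsection{The reduction}

Let $V$ be the circuit of Section~\ref{sec:circuits}. Our strings have the form $(y,r,c,z)$, with $y\in\bits^\ell$, $r\in\bits^q$, a \emph{clock} $c\in\bits^T$, and \emph{gate values} $z\in\bits^T$. We also use the constants $c_0=1$ and $c_{T+1}=0$. Each wire entering gate $j$ corresponds to a bit of $y$, of $r$, or of $z_1,\dots,z_{j-1}$. Let $f_j$ be the \NAND{} of these two bits of the string. The instance $\calC$ has the following constraints, for $1\le j\le T$ and $1\le i\le q$.

\begin{description}
\item[Gate test $j$.] $c_j\le c_{j-1}$ and $z_j=c_jf_j$.
\item[Output test.] $c_T\le z_T$.
\item[Gate move $\pi_j$.] If $c_{j-1}=1$ and $c_{j+1}=0$, flip $c_j$ and replace $z_j$ by $z_j\oplus f_j$. Otherwise do nothing.
\item[Coin move $\rho_i$.] If $c_1=0$, flip $r_i$. Otherwise do nothing.
\end{description}

A move changes neither the bits in its condition nor the bits that determine $f_j$, so it is an involution. There are $m=2T+q+1$ constraints, each on at most six bits.

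For $0\le t\le T$, define the \emph{snapshot} $\snap{y,r,t}$ to be the string $(y,r,1^t0^{T-t},z)$ in which $z_1,\dots,z_t$ are the values of the first $t$ gates of $V$ on $(y,r)$, and the remaining $z_j$ are $0$. We need three facts.
\begin{enumerate}
\item[(a)] \emph{A string passes all gate tests if and only if it is a snapshot.} Indeed, the inequalities say that $c=1^t0^{T-t}$ for some $t$, and the equations then determine $z_1,z_2,\dots$ in turn.
\item[(b)] \emph{$\snap{y,r,t}$ fails the output test if and only if $t=T$ and $V(y,r)=0$.}
\item[(c)] \emph{$\pi_j$ exchanges $\snap{y,r,j-1}$ with $\snap{y,r,j}$, and $\rho_i$ exchanges $\snap{y,r,0}$ with $\snap{y,r\oplus e_i,0}$. Each of them fixes all other snapshots.} Indeed, the condition of $\pi_j$ holds exactly when $t\in\{j-1,j\}$, and that of $\rho_i$ exactly when $t=0$.
\end{enumerate}

\subsubsection{Correctness}

\begin{lemma}[Completeness]\label{lem:complete}
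If $V(y,r)=1$ for some $y$ and all $r$, then some non-empty set has frustration $0$.
\end{lemma}

\begin{proof}
Take all snapshots with this $y$. They pass every test by (a) and (b), and they are closed under every move by (c).
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\Pr_r[V(y,r)=0]\ge2/3$ for every $y$, then every non-empty $S$ satisfies $\setunsat(\calC,S)\ge\frac{1}{3(T+1)m}$.
\end{lemma}

\begin{proof}
Let $\beta=\sum_C|B_C|$ and $\lambda=\sum_C|L_C|$, so that $\setunsat(\calC,S)=(\beta+\lambda)/(m|S|)$. By (a), $S$ contains at least $|S|-\beta$ snapshots. For $t\in\{0,\dots,T\}$ and $s\in\bits^q$, let $X$ be the set of snapshots $\snap{y,r,t}\in S$ with $V(y,r\oplus s)=0$. If $t$ and $s$ are uniform and independent, each snapshot in $S$ belongs to $X$ with probability at least $\frac{2}{3(T+1)}$. So we can fix $t$ and $s$ such that
\begin{equation}\label{eq:lower}
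|X|\ge\frac{2(|S|-\beta)}{3(T+1)}.
\end{equation}
Now apply the same sequence of moves to every string of $X$. By (c), its effect is
\[
\snap{y,r,t}
\xrightarrow{\ \pi_t,\dots,\pi_1\ }\snap{y,r,0}
\xrightarrow{\ \rho_i\text{ for each }i\text{ with }s_i=1\ }\snap{y,r\oplus s,0}
\xrightarrow{\ \pi_1,\dots,\pi_T\ }\snap{y,r\oplus s,T}.
\]
Discard a string as soon as it leaves $S$. Moves are bijections, so the strings stay distinct, and one application of a move $C$ discards at most $|L_C|$ of them. No move is applied more than twice, so at most $2\lambda$ strings are discarded. The survivors end as distinct elements of $S$ that fail the output test, by (b), so there are at most $\beta$ of them. Therefore $|X|\le2\lambda+\beta$, and \eqref{eq:lower} gives
\[
|S|\le\beta+\tfrac32(T+1)(2\lambda+\beta)\le3(T+1)(\beta+\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
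The instance $\calC$ is computable in polynomial time. Apply Lemmas~\ref{lem:complete} and~\ref{lem:sound}, and note that $3(T+1)\le2m$.
\end{proof}

\begin{remark}[Bounded occurrences]\label{rem:degree}
By copying wires with double negations and deleting unused coins, we may assume that each wire of $V$ feeds at most two gates and that each coin is read. Let $j(i)$ be the first gate that reads $r_i$, and replace the condition of $\rho_i$ by $c_{j(i)}=0$. The new move sends $\snap{y,r,t}$ to $\snap{y,r\oplus e_i,t}$ if $t<j(i)$, and fixes it otherwise. It still preserves the set of snapshots with a given $y$, and it acts as before when $t=0$, so both proofs are unchanged. A clock bit now appears in at most two tests, three gate moves and two coin moves. Every other bit appears in at most six constraints.
\end{remark}

\section{Reduction from \textsf{SetCSP} to \textsf{ACAC}}\label{sec:red}

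Following~\cite{AG21}, given $\calC$ we define a graph $G$ on $\bits^n$ by joining two strings if they are $C$-neighbors for some $C\in\calC$. We let $M$ be the set of strings that are $C$-bad for some $C\in\calC$. For constant $k$, circuits for $G$ and $M$ can be built in polynomial time: they go through the $m$ constraints, each of which contributes fewer than $2^k$ neighbors. We may take these circuits to have size at least $m$.

\begin{lemma}\label{lem:red}
If some non-empty set has frustration $0$, then some connected component of $G$ is disjoint from $M$. If every non-empty set has frustration at least $\eps$, then $(G,M)$ is $\eps/2$-far.
\end{lemma}

\begin{proof}
A set of frustration $0$ has no marked vertex and no outgoing edge, so it is a union of components disjoint from $M$. For the second claim, every non-empty $S$ and every $C\in\calC$ satisfy $|B_C|\le|S\cap M|$ and $|L_C|\le|\partial S|$. Averaging over $C$ gives $\eps|S|\le|S\cap M|+|\partial S|$, so one of the two terms is at least $\eps|S|/2$.
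\end{proof}

\begin{restatedmain}
Let $p(x)=1/(4x^2)$ and let $k\ge 6$ be a constant. For every inverse polynomial $p'\le p$, the problems $k$-$\SetCSP_{p'(N)}$ and $\ACAC_{p'(N)}$ are \MA-complete, where $N$ is the size of the instance.
\end{restatedmain}

\begin{proof}
Corollary~\ref{cor:contain} places $\ACAC_{p'(N)}$ in \MA{}. For $k$-$\SetCSP_{p'(N)}$, build $(G,M)$ and run the same verifier with $K\ge 2/p'(N)$. This is correct by Lemma~\ref{lem:red}.

By Lemma~\ref{lem:hard}, every problem in \MA{} reduces to $6$-\SetCSP{} with gap $1/(2m^2)$. By Lemma~\ref{lem:red}, it then reduces to \ACAC{} with gap $1/(4m^2)$. In both cases the instance produced has size $N\ge m$, so its gap is at least $p(N)\ge p'(N)$. Hence both problems are \MA-hard.
\end{proof}

\begin{thebibliography}{AALO18}

\bibitem[AALO18]{AALO18} V.~L. Alev, N.~Anari, L.~C. Lau and S.~Oveis Gharan. Graph clustering using effective resistance. In \emph{ITCS}, 2018. arXiv:1711.06530.

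\bibitem[AG19]{AG19} D.~Aharonov and A.~B. Grilo. Stoquastic PCP vs.\ randomness. In \emph{FOCS}, 2019. arXiv:1901.05270.

\bibitem[AG21]{AG21} D.~Aharonov and A.~B. Grilo. Two combinatorial MA-complete problems. In \emph{ITCS}, LIPIcs 185, 36:1--36:20, 2021. Statement numbers refer to arXiv:2003.13065.

\bibitem[Bab85]{Bab85} L.~Babai. Trading group theory for randomness. In \emph{STOC}, 1985.

\bibitem[BBT06]{BBT06} S.~Bravyi, A.~J. Bessen and B.~M. Terhal. Merlin-Arthur games and stoquastic complexity. arXiv:quant-ph/0611021, 2006.

\bibitem[BDOT08]{BDOT08} S.~Bravyi, D.~P. DiVincenzo, R.~I. Oliveira and B.~M. Terhal. The complexity of stoquastic local Hamiltonian problems. \emph{Quantum Inf. Comput.} 8, 2008. arXiv:quant-ph/0606140.

\bibitem[Ben73]{Ben73} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Dev.} 17, 1973.

\bibitem[BK05]{BK05} I.~Benjamini and G.~Kozma. A resistance bound via an isoperimetric inequality. \emph{Combinatorica} 25, 2005. arXiv:math/0212322.

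\bibitem[BS92]{BS92} L.~Babai and M.~Szegedy. Local expansion of symmetrical graphs. \emph{Combin. Probab. Comput.} 1, 1--11, 1992.

\bibitem[BT09]{BT09} S.~Bravyi and B.~Terhal. Complexity of stoquastic frustration-free Hamiltonians. \emph{SIAM J. Comput.} 39, 2009. arXiv:0806.1746.

\bibitem[CRS26]{CRS26} E.~Chattopadhyay, O.~Renard and N.~Spooner. Frustration free stoquastic local Hamiltonian with sub-constant gap is in NP. arXiv:2609.38910, 2026.

\bibitem[DR09]{DR09} T.~Delmotte and C.~Rau. Exit time for anchored expansion. arXiv:0903.3892, 2009.

\bibitem[JS89]{JS89} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.

\bibitem[KM09]{KM09} J.~Kelner and P.~Maymounkov. Electric routing and concurrent flow cutting. arXiv:0909.2859, 2009.

\bibitem[KSV02]{KSV02} A.~Kitaev, A.~Shen and M.~Vyalyi. \emph{Classical and Quantum Computation}. American Mathematical Society, 2002.

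\bibitem[Liu20]{Liu20} Y.~Liu. StoqMA meets distribution testing. arXiv:2011.05733, 2020.

\bibitem[REG24]{REG24} A.~Raza, J.~Eisert and A.~B. Grilo. Complexity of geometrically local stoquastic Hamiltonians. arXiv:2407.15499, 2024.

\bibitem[ZF87]{ZF87} S.~Zachos and M.~F\"urer. Probabilistic quantifiers vs.\ distrustful adversaries. In \emph{FSTTCS}, 1987.

\end{thebibliography}
\end{document}
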